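\documentclass{amsart}
\usepackage{amssymb}
\usepackage{fullpage}

\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\EE}{{\mathbb E}}
\newcommand{\HH}{{\mathcal H}}
\newcommand{\GG}{{\mathcal G}}
\newcommand{\op}{{\rm op}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\U}{\operatorname{U}}
\newcommand{\OO}{\operatorname{O}}
\newcommand{\real}{\operatorname{Re}}
\newcommand{\imag}{\operatorname{Im}}
\newcommand{\av}{\operatorname{av}}
\newcommand{\var}{\operatorname{var}}
\newcommand{\df}{\operatorname{def}}
\newcommand{\cost}{\operatorname{cost}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Bi-Lipschitz invariants of matrix tuples and quivers\\ in polynomial time}
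\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The unitary group acts on $m$-tuples of $n\times n$ matrices by simultaneous conjugation. We show that the distance between two orbits is given, up to a factor polynomial in $n$, by a closed formula involving three nuclear norms. This yields a deterministic polynomial time approximation algorithm. We then construct an explicit invariant feature map into Hilbert space whose distortion is polynomial in $n$. For inputs of any prescribed bit length, we give a randomized finite dimensional version that is evaluated in polynomial time. The distortion depends neither on $m$ nor on the bit length. The same results hold for products of unitary or orthogonal groups acting on the representations of an arbitrary quiver. The main tool is a theorem that rounds a doubly stochastic family of approximate intertwiners to a single unitary matrix.
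\end{abstract}
\maketitle

\section{Introduction}

\subsection{The orbit problem for matrices}
Let $M_n$ be the space of complex $n\times n$ matrices with the Frobenius norm, and let $\HH_n\subseteq M_n$ consist of the hermitian matrices. We assume $n\geq 2$. For a tuple $A=(A_1,\dots,A_m)$ we put $\|A\|^2=\sum_i\|A_i\|^2$. The group $\U(n)$ acts on $\HH_n^m$ by simultaneous conjugation, and the distance between the orbits of $A$ and $B$ is
$$
d(A,B)=\min_{U\in\U(n)}\|A-UBU^\star\|.
$$
Taking real and imaginary parts, this includes tuples of arbitrary matrices. The action is universal among unitary matrix problems, since it contains the classification of unitary representations of every quiver \cite{Se}. For $m=1$, the Hoffman--Wielandt theorem says that $d(A,B)$ is the distance between the sorted lists of eigenvalues. We look for a substitute when $m\geq2$.

\subsection{Exact and approximate algorithms}
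Two tuples lie in the same orbit if and only if $\tr w(A)=\tr w(B)$ for all words $w$ of length at most $n^2$ (see \cite{Pr,Ra}). There are exponentially many such words, but the condition can be tested in polynomial time \cite{FS,DM}.

Much less is known about the distance. For the closely related left-right action, Allen-Zhu, Garg, Li, Oliveira and Wigderson \cite[Theorem M3]{AGLOW} distinguish distance at most $\varepsilon$ from distance larger than a small power of $\varepsilon$, with an exponent that deteriorates with the dimension. An average-case algorithm for $3$-tensors is given in \cite{CEMQ}. An efficient exact test is no guarantee of an efficient approximation. For tori acting on $\C^n$ the exact problem is easy, but B\"urgisser, Do\u{g}an, Makam, Walter and Wigderson \cite{BDMWW} show that approximation within $n^{c/\log\log n}$ is NP-hard. Their polynomial time algorithm loses an exponential factor and relies on a form of the $abc$-conjecture. For simultaneous conjugation we know of no earlier polynomial time algorithm with a polynomial approximation factor.

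\subsection{Bi-Lipschitz feature maps}
To search a database of orbits one needs more than an algorithm for distances. One needs an invariant map $\Phi$ to a euclidean space such that
$$
C_1\,d(A,B)\leq\|\Phi(A)-\Phi(B)\|\leq C_2\,d(A,B),
$$
with small {\em distortion} $C_2/C_1$, and one needs to be able to evaluate it \cite{CIM,D}. Derksen \cite{D} showed that $A\mapsto\sqrt{A^\star A}$ has distortion at most $\sqrt2$ for $\U(n)$ acting on tuples of vectors (see also \cite{AY,BD}). He conjectured that bi-Lipschitz feature maps exist for all closed groups of euclidean isometries. As observed in \cite{BDMQV}, existence follows from a theorem of Zolotov \cite{Z}, which builds on \cite{EB}.

The existence proofs glue local charts and do not give efficient algorithms. Evaluating a max filter \cite{CIMP} means solving an optimal alignment problem. Efficient maps are known for special actions, such as tuples of vectors, or point clouds up to permutation \cite{BHS}. An efficient map for all actions would solve the graph isomorphism problem. We show that efficient maps exist for all quivers.

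\subsection{Unitary group actions on tuples of matrices}
For $A,B\in\HH_n^m$ define the linear maps
$$
\delta_{A,B}:M_n\to M_n^m,\quad \delta_{A,B}X=(A_iX-XB_i)_{i=1}^m,\qquad\qquad L_{A,B}=\delta_{A,B}^\star\delta_{A,B}.
$$
Then $d(A,B)=\min_{U\in \U(n)}\|\delta_{A,B}U\|$. Let $\|\cdot\|_\star$ be the nuclear norm, that is, the sum of the singular values. Throughout, $C$ denotes a positive absolute constant that may change from line to line.

\begin{theorem}\label{theo:formula}
Put ${\mathcal E}(A,B)=2\|\delta_{A,B}\|_\star-\|\delta_{A,A}\|_\star-\|\delta_{B,B}\|_\star$. For all $A,B\in\HH_n^m$ we have
$$
(8n)^{-69}\,d(A,B)\leq{\mathcal E}(A,B)\leq 3n^{3/2}\,d(A,B).
$$
In particular, for tuples with entries in ${\mathbb Q}(i)$, a number between $d(A,B)$ and $n^Cd(A,B)$ can be computed in deterministic polynomial time.
\end{theorem}

This is a quantitative relative of the Byrnes--Gauger similarity criterion \cite{BG}, which compares the dimensions of three spaces of intertwiners. To obtain a feature map we introduce weights
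$$
w_r(A)=\tr\big(r^{-2}L_{A,A}(I+r^{-2}L_{A,A})^{-2}\big),\qquad r>0.
$$

\begin{theorem}\label{theo:hilbert}
There is an invariant map $\Phi$ from $\HH_n^m$ to a real Hilbert space with
\begin{equation}\label{eq:kernel}
\langle\Phi(A),\Phi(B)\rangle=\sum_{i=1}^m\tr A_i\,\tr B_i+\sum_{r\in2^\Z}r^2w_r(A)w_r(B)\big(1+\tr e^{-L_{A,B}/r^2}\big).
\end{equation}
For all $A,B\in\HH_n^m$ it satisfies
\begin{equation}\label{eq:bilip}
n^{-C}d(A,B)\leq\|\Phi(A)-\Phi(B)\|\leq n^Cd(A,B).
\end{equation}
For rational inputs, \eqref{eq:kernel} can be evaluated to $q$ bits in time polynomial in $q$ and the input size.
\end{theorem}

The next theorem provides actual coordinates.

\begin{theorem}\label{theo:sketch}
Given $n,m$, an integer $b\geq1$ and $0<\eta\leq\frac12$, one can sample in time polynomial in $n,m,b,\log(1/\eta)$ an invariant map $\Phi':\HH_n^m\to\R^M$ with $M=O(\log(1/\eta))$ and the following properties.
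\begin{enumerate}
\item If $\|A\|,\|B\|\leq2^b$ and $d(A,B)\geq2^{-b}$, then $\Phi'$ satisfies \eqref{eq:bilip} for this pair with probability at least $1-\eta$.
\item For rational $A$ with $\|A\|\leq 2^b$, the vector $\Phi'(A)$ can be evaluated to $q$ bits in time polynomial in $n,m,b,\log(1/\eta),q$ and the size of $A$.
\end{enumerate}
Consequently one can sample in polynomial time such a map with $M=O(mn^2b)$ that, with probability at least $1-2^{-b}$, satisfies \eqref{eq:bilip} simultaneously for all tuples of norm at most $2^b$ with entries in $\Z[i]$.
\end{theorem}

All three theorems rest on the following rounding theorem.

\begin{theorem}\label{theo:rounding}
Let $A,B\in\HH_n^m$. Suppose that finitely many matrices $Y_a\in M_n$ satisfy
$$
\sum_aY_a^\star Y_a\leq I,\qquad\sum_aY_aY_a^\star\leq I,\qquad\sum_a\|Y_a\|^2\geq n-(8n)^{-9}.
$$
Then $d(A,B)\leq3(8n)^{15}\big(\sum_a\|\delta_{A,B}Y_a\|^2\big)^{1/2}$.
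\end{theorem}

Such families are the feasible points of the semidefinite relaxation of $\U(n)$ used for the noncommutative Grothendieck inequality \cite{NRV}. Rounding as in \cite{NRV} approximates a maximal correlation. It gives no multiplicative control of a distance that is tiny compared with $\|A\|$. Nor is it enough to take a random linear combination of the $Y_a$. A suitably scaled basis of the skew-symmetric $3\times3$ matrices satisfies the hypotheses, and all its linear combinations are singular. We instead run a random walk by M\"obius transformations of the matrix ball, whose covariance is that of the current state. This is in the spirit of Eldan's stochastic localization \cite{El}.

We have not optimized any exponent, and the constants are far from practical. Our algorithms do not output a nearly optimal unitary matrix. Theorem~\ref{theo:hilbert} covers all real inputs but has an infinite dimensional target, whereas the map in Theorem~\ref{theo:sketch} depends on the precision $b$. We leave open whether a single efficient finite dimensional map has polynomial distortion on all of $\HH_n^m$.

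\subsection{Applications}
A quiver with dimension vector $(n_v)$ has the representation space $\bigoplus_{a:u\to v}\operatorname{Hom}(\C^{n_u},\C^{n_v})$. The group $\prod_v\U(n_v)$ acts on it, and $\prod_v\OO(n_v)$ acts on its real points.

\begin{corollary}\label{cor:quiver}
For each of these actions, put $n=\sum_vn_v$. The orbit distance can be approximated within $n^C$ in deterministic polynomial time. There are feature maps with the distortion and running times of Theorems~\ref{theo:hilbert} and~\ref{theo:sketch}, where $m$ is the number of vertices plus twice the number of arrows.
\end{corollary}

This covers the left-right action $(A_i)\mapsto(UA_iV^\star)$, tuples of subspaces up to rotation, and linear systems up to an orthogonal change of state coordinates. Tuples of vectors correspond to a quiver with two vertices, one of dimension $1$.

Consider the nearest orbit problem of \cite{D} for a database of $N$ tuples with $b$-bit entries. Theorem~\ref{theo:sketch} reduces it to euclidean nearest neighbor search in dimension $O(\log N)$. With the data structure of \cite{KOR}, which has polynomial size, we find with high probability an $n^C$-approximate nearest orbit in time polynomial in $n,m,b$ and $\log N$.

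Finally, apply Theorem~\ref{theo:rounding} to the $n\times n$ blocks of a unitary matrix of size $kn$, divided by $\sqrt k$. This gives
$$
d(A,B)\leq3(8n)^{15}k^{-1/2}\,d(I_k\otimes A,I_k\otimes B)\quad\mbox{for all }k.
$$
The behavior of unitary orbits under amplification is studied for $C^*$-algebras in \cite{MSZ}.

\section{Orbit metrics}

When $A$ and $B$ are fixed we write $\delta=\delta_{A,B}$, $L=L_{A,B}$ and $d=d(A,B)$. We have $\delta_{B,A}(X^\star)=-(\delta_{A,B}X)^\star$ and
\begin{equation}\label{eq:weyl}
\|\delta_{A,B}-\delta_{A',B'}\|_\op\leq\|A-A'\|+\|B-B'\|.
\end{equation}
The $n^2$ singular values of $\delta_{A,B}$ depend only on the orbits of $A$ and $B$, and they are symmetric in $A$ and $B$. Standard facts of matrix analysis can be found in \cite{Bh}.

\subsection{Approximate intertwiners}
Let $X=\sum_js_ju_jv_j^\star$ be a singular value decomposition. For a real function $f$ with $f(0)=0$ we put $f(X)=\sum_jf(s_j)u_jv_j^\star$. The next lemma uses a computation of the type in \cite{AY}.

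\begin{lemma}\label{lem:calculus}
If $f$ is $\lambda$-Lipschitz, then $\|\delta f(X)\|\leq\lambda\|\delta X\|$. If all singular values of $X$ are at least $s>0$, then the polar factor $U$ of $X$ satisfies $d\leq\|\delta U\|\leq\|\delta X\|/s$.
\end{lemma}
\begin{proof}
Fix $i$, and put $a_{jl}=u_j^\star A_iu_l$ and $b_{jl}=v_j^\star B_iv_l$. Both matrices are hermitian, and $u_j^\star(A_iX-XB_i)v_l=a_{jl}s_l-s_jb_{jl}$. Pairing the entries $(j,l)$ and $(l,j)$, the parallelogram law gives
$$
\|A_iX-XB_i\|^2=\frac14\sum_{j,l}\Big(|a_{jl}-b_{jl}|^2(s_j+s_l)^2+|a_{jl}+b_{jl}|^2(s_j-s_l)^2\Big).
$$
The same identity holds with $s_j$ replaced by $f(s_j)$, or by $1$. Both claims follow, because $|f(s_j)\pm f(s_l)|\leq\lambda|s_j\pm s_l|$.
\end{proof}

\begin{lemma}\label{lem:second}
Let $g$ be a smooth even function, and let $\Gamma(A,B)$ be the sum of $g(\sigma)$ over the singular values $\sigma$ of $\delta_{A,B}$. Then
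$$
|\Gamma(A,A)+\Gamma(B,B)-2\Gamma(A,B)|\leq n\|g''\|_\infty\,d^2.
$$
\end{lemma}
\begin{proof}
We may assume that $E=B-A$ has norm $d$. The hermitian operator $H(A,B)=\left[\begin{smallmatrix}0&\delta^\star\\ \delta&0\end{smallmatrix}\right]$ depends linearly on $(A,B)$, and $\tr g(H(A,B))=2\Gamma(A,B)+{\rm const}$. In an eigenbasis of $H$, the derivative of $H\mapsto g'(H)$ multiplies each entry by a divided difference of $g'$. So the Hessian of $H\mapsto\tr g(H)$ has norm at most $\|g''\|_\infty$ for the Frobenius norm. Since $\|H(E,0)\|^2=\|H(0,E)\|^2=2nd^2$, we get $|\partial_s\partial_t\Gamma(A+sE,A+tE)|\leq n\|g''\|_\infty d^2$. Now integrate over the unit square.
\end{proof}

\begin{lemma}\label{lem:integer}
If $A$ and $B$ have entries in $\Z[i]$ and norm at most $2^b$ with $b\geq 1$, then $d=0$ or $d\geq2^{-Cn^2b}$.
\end{lemma}
\begin{proof}
If $d>0$, some word $w$ of length at most $n^2$ has $1\leq|\tr w(A)-\tr w(B)|\leq n^{5/2}2^{bn^2}d$.
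\end{proof}

\subsection{The heat kernel}
For $t>0$ put $h_t(A,B)=\tr e^{-tL_{A,B}}$. The next lemma identifies $h_t$ as the covariance of the trace of the unitary development of a Brownian path (compare \cite{CL}).

\begin{lemma}\label{lem:kraus}
The kernel $h_t$ is positive semi-definite. For given $A$, $B$ and $t$ there are finite families $K_a,K'_a\in M_n$ such that
$$
e^{-tL_{A,A}}X=\sum_aK_aXK_a^\star,\qquad e^{-tL_{A,B}}X=\sum_aK_aXK_a'^\star,\qquad e^{-tL_{B,B}}X=\sum_aK'_aXK_a'^\star.
$$
\end{lemma}
\begin{proof}
We have $L=\sum_i\delta_i^2$, where $\delta_iX=A_iX-XB_i$ is self-adjoint. For a centered Gaussian $\xi$ of variance $2s$, we have $e^{-s\delta_j^2}X=\EE\,e^{i\xi A_j}Xe^{-i\xi B_j}$. By the Lie product formula, $e^{-tL_{A,B}}$ is a limit of maps $X\mapsto\EE\,U(A)XU(B)^\star$. Here $U(A)$ is a product of factors $e^{i\xi A_j}$, whose random coefficients $\xi$ do not depend on $A$. The trace of such a map is $\EE\,\tr U(A)\,\overline{\tr U(B)}$, which is a positive semi-definite kernel. For the second claim, the triple of maps lies in the convex hull of the compact set of triples $(UXU^\star,UXU'^\star,U'XU'^\star)$ with $U,U'$ unitary. Apply Carath\'eodory's theorem.
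\end{proof}

So there is an invariant map $\psi_t$ into a real Hilbert space with $\langle\psi_t(A),\psi_t(B)\rangle=h_t(A,B)$. Put $D_t(A,B)=\|\psi_t(A)-\psi_t(B)\|$. Since $0\leq h_t\leq n^2$, Lemma~\ref{lem:second} with $g(x)=e^{-tx^2}$ gives
\begin{equation}\label{eq:upper}
\|\psi_t(A)\|\leq n,\qquad D_t(A,B)^2\leq\min\{2n^2,\,2ntd^2\}.
\end{equation}

\section{Proofs of the main results}

\subsection{Rounding}
We work in $M_k\otimes M_n$, whose elements are $k\times k$ arrays $W=(W_{\alpha\beta})$ of $n\times n$ blocks. We identify $X\in M_n$ with $I_k\otimes X$ and let $\delta$ act on each block. Put $|W|^2=k^{-1}\|W\|^2$, so that $|X|=\|X\|$ for $X\in M_n$. The map $\av(W)=k^{-1}\sum_\alpha W_{\alpha\alpha}$ is the orthogonal projection onto $M_n$, and it commutes with $\delta$. For a contraction $W$, meaning $\|W\|_\op\leq1$, define the nonnegative quantities
$$
\var(W)=n-\|\av(W)\|^2,\qquad\df(W)=n-|W|^2,\qquad\cost(W)=|\delta W|^2.
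$$
If $\var(W)\leq\frac12$, then all singular values of the contraction $\av(W)$ are at least $1/\sqrt2$. So Lemma~\ref{lem:calculus} shows that
\begin{equation}\label{eq:goal}
\var(W)\leq\tfrac12\quad\Longrightarrow\quad d^2\leq2\cost(W).
\end{equation}
We first find a contraction with small $\df$, and then decrease $\var$ by a random walk.

\begin{lemma}\label{lem:start}
Assume the hypotheses of Theorem~\ref{theo:rounding}. Put $\varepsilon^2=\sum_a\|\delta Y_a\|^2$ and $\eta=(8n)^{-3}$. For large $k$ there is a random contraction $W$ with $\EE\df(W)\leq3n\eta$ and $\EE\cost(W)\leq\varepsilon^2/\eta^2$.
\end{lemma}
\begin{proof}
The positive semi-definite matrices $P=I-\sum Y_a^\star Y_a$ and $Q=I-\sum Y_aY_a^\star$ have the same trace $\theta\leq\eta^3$. If $\theta>0$, enlarge the family by the $n^2$ matrices $\theta^{-1/2}Q^{1/2}e_je_l^\star P^{1/2}$. Their squared norms add up to $\theta$, and the enlarged family satisfies $\sum Y_a^\star Y_a=\sum Y_aY_a^\star=I$.

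Let the $G_a$ be independent $k\times k$ matrices with independent standard complex Gaussian entries, scaled to have variance $1/k$. Let $G$ and $G'$ be the sums $\sum G_a\otimes Y_a$ over the original and the enlarged family respectively. Then $\EE|\delta G|^2=\varepsilon^2$ and $\EE|G-G'|^2=\theta$.

Expand $(kn)^{-1}\EE\tr(G'^\star G')^p$ by Wick's formula. As $k\to\infty$, only the non-crossing pairings survive \cite[Lecture 22]{NS}. Each contributes $1$, as one sees by repeatedly removing an adjacent pair $\sum Y_a^\star Y_a=I$ or $\sum Y_aY_a^\star=I$. So the moments tend to the Catalan numbers. The mean distribution of the singular values of $G'$ therefore tends to the quarter circle law, whose density is at most $2/\pi$.

Take $W=f(G)$ with $f(s)=\min\{s/\eta,1\}$. Lemma~\ref{lem:calculus}, for the tuples $I_k\otimes A$ and $I_k\otimes B$, gives the bound on the cost. Let $s_j$ and $s_j'$ be the ordered singular values of $G$ and $G'$. Then
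$$
1-f(s_j)^2\leq{\bf 1}_{\{s_j'\leq2\eta\}}+\eta^{-2}(s_j-s_j')^2,
$$
and $k^{-1}\sum_j(s_j-s_j')^2\leq|G-G'|^2$ by Mirsky's inequality. Hence $\limsup_k\EE\df(W)\leq\frac4\pi n\eta+\eta<3n\eta$.
\end{proof}

For $\|Z\|_\op<1$ consider the M\"obius transformation
$$
\mu_Z(W)=(I-ZZ^\star)^{-1/2}(W+Z)S,\qquad\mbox{where }S=(I+Z^\star W)^{-1}(I-Z^\star Z)^{1/2}.
$$
Multiplying out gives the classical identity
\begin{equation}\label{eq:mobius}
I-\mu_Z(W)^\star\mu_Z(W)=S^\star(I-W^\star W)S,
\end{equation}
so $\mu_Z$ preserves the set of contractions. Given a contraction $W$ and a small $\gamma>0$, one step of our walk is
$$
W'=\mu_{\gamma Y+\gamma^2X}(W),\qquad\mbox{where }X=\av(W),\quad Y=k^{-1/2}\sum_{\alpha,\beta}\zeta_{\alpha\beta}W_{\alpha\beta}.
$$
The $\zeta_{\alpha\beta}$ are independent and uniform on the unit circle.

\begin{lemma}\label{lem:step}
Up to errors $O(\gamma^3)$, which are uniform in $W$ for fixed $k,A,B$, we have
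\begin{align*}
\EE\var(W')&\leq(1-\gamma^2)\var(W)+\gamma^2\df(W),\\
\EE\df(W')&\leq(1+2\gamma^2)\df(W),\\
\EE\cost(W')&\leq(1+24\gamma^2)\cost(W).
\end{align*}
\end{lemma}
\begin{proof}
Put $P=\EE\,Y^\star Y=\av(W^\star W)$ and $Q=\EE\,YY^\star=\av(WW^\star)$. Both lie between $0$ and $I$. The law of $Y$ is invariant under unit scalars, so terms with unequal numbers of factors $Y$ and $Y^\star$ have mean zero. We have
$$
\mu_Z(W)=W+Z-WZ^\star W-\tfrac12(ZZ^\star W+WZ^\star Z)+WZ^\star WZ^\star W+O(\|Z\|^3).
$$
Hence for each complex linear map $\Lambda$ into a Hilbert space, $\EE\|\Lambda W'\|^2=\|\Lambda W\|^2+\gamma^2\GG_\Lambda+O(\gamma^3)$, where
\begin{equation}\label{eq:generator}
\GG_\Lambda=\EE\|\Lambda Y\|^2+\EE\|\Lambda(WY^\star W)\|^2+2\real\langle\Lambda W,\Lambda V\rangle,\qquad V=X-WX^\star W-\tfrac12(QW+WP).
\end{equation}

Take $\Lambda=\av$ and put $X'=\av(WX^\star W)$. The first term of \eqref{eq:generator} is $|W|^2=n-\df(W)$. The second is $k^{-1}\sum_{\alpha,\beta}\|\av(WW_{\alpha\beta}^\star W)\|^2$. Keeping only the terms with $\alpha=\beta$ and using convexity, we see that it is at least $\|X'\|^2$. The third term is
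$$
2\|X\|^2-2\real\langle X,X'\rangle-\tr(X^\star QX)-\tr(XPX^\star)\geq-2\real\langle X,X'\rangle.
$$
Therefore $\GG_{\av}\geq n-\df(W)-\|X\|^2+\|X'-X\|^2\geq\var(W)-\df(W)$. This is the first inequality.

By \eqref{eq:mobius} we have $\df(W')=k^{-1}\tr\big((I-W^\star W)SS^\star\big)$. Moreover
$$
\EE\,SS^\star=I+\gamma^2\big(\EE\,Y^\star(WW^\star-I)Y-X^\star W-W^\star X\big)+O(\gamma^3).
$$
The coefficient of $\gamma^2$ is at most $2I$, which gives the second inequality.

Finally take $\Lambda=\delta$ and write $c=\cost(W)$. Then $\EE\|\delta Y\|^2=c$ and $\|\delta X\|^2\leq c$. In the Leibniz rule
$$
\delta(WY^\star W)=(\delta W)Y^\star W-W(\delta Y)^\star W+WY^\star(\delta W),
$$
each term has mean square at most $c$, because $P,Q\leq I$. So $\EE|\delta(WY^\star W)|^2\leq9c$. In the same way $|\delta(WX^\star W)|\leq3\sqrt c$. We also have
$$
\delta(QW)=\av\big((\delta W)W^\star-W(\delta W)^\star\big)W+Q\,\delta W,
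$$
so $|\delta(QW)|\leq3\sqrt c$, and likewise $|\delta(WP)|\leq3\sqrt c$. Thus $|\delta V|\leq7\sqrt c$ and $\GG_\delta\leq c+9c+14c=24c$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:rounding}]
Fix $k$ and a starting point as in Lemma~\ref{lem:start}. Put $s=\log(8n)$ and make $p$ steps with $\gamma^2=s/p$. Let $W$ be the result. As $p\to\infty$, the accumulated error $O(p\gamma^3)$ tends to $0$, and Lemma~\ref{lem:step} gives
$$
\EE\var(W)\leq ne^{-s}+3n\eta\int_0^se^{t-s}e^{2t}\,dt+o(1)\leq\tfrac14+o(1),\qquad
\EE\cost(W)\leq(8n)^{30}\varepsilon^2+o(1).
$$
By Markov's inequality, for large $p$ some outcome has $\var(W)\leq\frac12$ and $\cost(W)\leq3\,\EE\cost(W)$. Now \eqref{eq:goal} gives $d^2\leq6(8n)^{30}\varepsilon^2$.
\end{proof}

\subsection{The formula for the distance}
If the heat kernel cannot tell $A$ from $B$, we can extract a family to which Theorem~\ref{theo:rounding} applies. As in \cite{D}, the argument compares square roots of Gram matrices.

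\begin{proposition}\label{prop:separate}
If $\sqrt t\,d\geq(8n)^{22}$, then $D_t(A,B)>(8n)^{-23}$.
\end{proposition}
\begin{proof}
Suppose that $D=D_t(A,B)\leq(8n)^{-23}$, and put $\eta=(8n)^{-11}$. Take $K_a,K_a'$ from Lemma~\ref{lem:kraus} for the time $t/2$. Let $F$ be the matrix whose $a$-th column is $\sum_je_j\otimes K_ae_j\in\C^n\otimes\C^n$, and define $F'$ likewise from the $K_a'$. Then $\|F\|^2=\|F'\|^2=n$.

The Gram matrix $F^\star F$ has entries $\tr(K_a^\star K_b)$. Composing $e^{-tL/2}$ with its adjoint gives $e^{-tL}X=\sum_{a,b}K_a^\star K_bXK_b'^\star K'_a$, and taking traces gives $\langle F^\star F,F'^\star F'\rangle=h_t(A,B)$. The same holds for the pairs $(A,A)$ and $(B,B)$, so
$$
\|F^\star F-F'^\star F'\|=D.
$$
Consider $R=FF'^\star\in M_n\otimes M_n$. Its blocks are $R_{jl}=e^{-tL/2}(e_je_l^\star)$, and hence
$$
\|\delta R\|^2=\tr(Le^{-tL})\leq n^2/t.
$$
Similarly, the sum of the diagonal blocks of $FF^\star$ is $e^{-tL_{A,A}/2}I=I$. We have
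$$
\|RR^\star-(FF^\star)^2\|_\op=\|F(F'^\star F'-F^\star F)F^\star\|_\op\leq nD\leq\eta^2.
$$
Positive semi-definite matrices satisfy $\|\sqrt P-\sqrt Q\|_\op\leq\|P-Q\|_\op^{1/2}$, so $\|\sqrt{RR^\star}-FF^\star\|_\op\leq\eta$.

Let $W=f(R)$ with $f(s)=\min\{\sqrt s,s/\sqrt\eta\}$. This function is $\eta^{-1/2}$-Lipschitz and $|f(s)^2-s|\leq\eta$. Hence $\|WW^\star-FF^\star\|_\op\leq2\eta$. Summing the diagonal blocks, we see that $\sum_{j,l}W_{jl}W_{jl}^\star$ is within $\beta=2n\eta$ of $I$ in operator norm. Exchanging $F$ and $F'$ shows the same for $\sum_{j,l}W_{jl}^\star W_{jl}$.

Since $2n\beta\leq(8n)^{-9}$, the matrices $W_{jl}/\sqrt{1+\beta}$ satisfy the hypotheses of Theorem~\ref{theo:rounding}. Lemma~\ref{lem:calculus} gives $\|\delta W\|^2\leq n^2/(\eta t)$. We conclude that $d\leq3(8n)^{15}n/\sqrt{\eta t}<(8n)^{22}/\sqrt t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:formula}]
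From $\sqrt x=\frac1{2\sqrt\pi}\int_0^\infty(1-e^{-tx})t^{-3/2}\,dt$ we obtain
$$
{\mathcal E}(A,B)=\frac1{2\sqrt\pi}\int_0^\infty D_t(A,B)^2\,t^{-3/2}\,dt.
$$
We may assume $d>0$. Splitting the integral at $t=n/d^2$ and using \eqref{eq:upper} gives ${\mathcal E}\leq4\pi^{-1/2}n^{3/2}d$. Integrating Proposition~\ref{prop:separate} over $t\geq(8n)^{44}/d^2$ gives ${\mathcal E}\geq\pi^{-1/2}(8n)^{-68}d$.

For the algorithm, clear denominators. By Lemma~\ref{lem:integer}, polynomially many bits of the singular values suffice to decide whether ${\mathcal E}=0$, and otherwise to determine ${\mathcal E}$ within a factor $2$.
\end{proof}

\subsection{The feature map}
The map $\psi_t$ separates orbits at distance somewhat larger than $t^{-1/2}$. Combining all scales, as in Assouad's theorem \cite{As}, would only embed a snowflake of the metric. So we use only the scales near the singular values of $\delta_{A,A}$, much as the embeddings of flat tori in \cite{ART} adapt their scales to the lattice. This requires a lower bound that remains valid across a gap in the singular values.

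\begin{definition}
Let $\kappa\geq1$ and $r>0$. Two vectors $u,u'$ in a Hilbert space form a {\em $\kappa$-probe for $(A,B)$ at scale $r$} if
\begin{enumerate}
\item[(P1)] $\|u\|,\|u'\|\leq\kappa$ and $\|u-u'\|\leq\kappa d/r$;
\item[(P2)] $\|u-u'\|\geq1/\kappa$ whenever $d\geq\kappa r$;
\item[(P3)] $\|u-u'\|\geq d/(\kappa r)$ whenever $d\leq r/\kappa$ and neither $\delta_{A,A}$ nor $\delta_{B,B}$ has a singular value in $[d/\kappa,\kappa r]$.
\end{enumerate}
\end{definition}

\begin{proposition}\label{prop:probe}
Let $\kappa_0=C(8n)^{23}$ with $C$ sufficiently large. For $t=r^{-2}$, the vectors $\psi_t(A),\psi_t(B)$ form a $\kappa_0$-probe at scale $r$.
\end{proposition}
\begin{proof}
Properties (P1) and (P2) follow from \eqref{eq:upper} and Proposition~\ref{prop:separate}. For (P3) write $\kappa=\kappa_0$. After scaling and conjugating, we may assume $r=1$ and $\|A-B\|=d>0$.

By \eqref{eq:weyl}, the ordered singular values of $\delta_{A,B}$ are within $d$ of those of $\delta_{A,A}$ and of those of $\delta_{B,B}$. So the three maps have the same number of {\em small} singular values, which are at most $2d$. The remaining ones are {\em large}, namely at least $\kappa-1$. For $\delta_{A,A}$ and $\delta_{B,B}$ the small ones are less than $d/\kappa$.

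Let $s$ be the greatest small singular value of $\delta=\delta_{A,B}$. Let $X$ be the projection of $I$ onto the span of the eigenvectors of $L$ that belong to small singular values. Since $\|\delta I\|=d$, we have $\|I-X\|\leq d/(\kappa-1)\leq\frac12$. Lemma~\ref{lem:calculus} gives $d\leq2\|\delta X\|\leq2s\sqrt n$. So the small singular values contribute at least
$$
2(1-e^{-s^2})-2n^2d^2/\kappa^2\geq\big(\tfrac1{4n}-2n^2/\kappa^2\big)d^2
$$
to $D_1^2=h_1(A,A)+h_1(B,B)-2h_1(A,B)$.

For the large ones we apply Lemma~\ref{lem:second} to $g(x)=\chi(x)e^{-x^2}$. Here $\chi$ is smooth and even, equals $0$ for $|x|\leq\kappa-2$ and $1$ for $|x|\geq\kappa-1$, and has its first two derivatives bounded by absolute constants. Then $\|g''\|_\infty\leq C/\kappa^2$, so their contribution has absolute value at most $Cnd^2/\kappa^2$. Altogether $D_1^2\geq d^2/(8n)\geq d^2/\kappa^2$.
\end{proof}

Write $\tr A=(\tr A_1,\dots,\tr A_m)\in\R^m$.

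\begin{proposition}\label{prop:glue}
Let $d>0$ and $\kappa\geq4n$. Let ${\mathcal R}\subseteq2^\Z$ contain all powers of $2$ between $d/(2\kappa)$ and $2\max\{\|A\|,\|B\|\}$. For each $r\in{\mathcal R}$, let $u_r,u_r'$ be a $\kappa$-probe for $(A,B)$ at scale $r$. Then the vectors
\begin{equation}\label{eq:glue}
x=\tr A\oplus\bigoplus_{r\in{\mathcal R}}rw_r(A)(1,u_r),\qquad x'=\tr B\oplus\bigoplus_{r\in{\mathcal R}}rw_r(B)(1,u'_r)
\end{equation}
satisfy $d/(C\kappa^9)\leq\|x-x'\|\leq Cn^2\kappa d$.
\end{proposition}
\begin{proof}
Let $\sigma_j(A)$ be the ordered singular values of $\delta_{A,A}$. Then $w_r(A)=\sum_jg(\sigma_j(A)/r)$ with $g(y)=y^2/(1+y^2)^2$. The sums of $g(\sigma/r)$ and of $|g'(\sigma/r)|$ over $r\in2^\Z$ are bounded by an absolute constant, uniformly in $\sigma\geq0$. Also $|\sigma_j(A)-\sigma_j(B)|\leq2d$ by \eqref{eq:weyl}. Hence
$$
\sum_rw_r(A)\leq Cn^2,\qquad\sum_rr\,|w_r(A)-w_r(B)|\leq Cn^2d.
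$$
The vectors $x,x'$ have finite norm, since $w_r$ is bounded and is $O(r^{-2})$ as $r\to\infty$. Let $z_r$ be the component of $x-x'$ at $r$. By (P1),
$$
\|z_r\|\leq\kappa d\,w_r(A)+(1+\kappa)\,r\,|w_r(A)-w_r(B)|.
$$
Together with $\|\tr A-\tr B\|\leq\sqrt n\,d$, this proves the upper bound.

The first coordinate of $z_r$ is $r(w_r(A)-w_r(B))$. It follows that
\begin{equation}\label{eq:component}
(1+\kappa)\|z_r\|\geq r\max\{w_r(A),w_r(B)\}\,\|u_r-u_r'\|.
\end{equation}
Let $\Sigma$ be the set of all $\sigma_j(A)$ and $\sigma_j(B)$. We use $g(y)\geq1/(4y^2)$ for $y\geq1$, and distinguish three cases.

(1) Some $\sigma\in\Sigma$ lies in $[d/\kappa,4\kappa^2d]$. Choose $r\in{\mathcal R}$ with $d/(2\kappa)<r\leq d/\kappa$. Then $1\leq\sigma/r\leq8\kappa^3$, so (P2) and \eqref{eq:component} give $\|z_r\|\geq d/(C\kappa^9)$.

(2) The set $\Sigma$ misses this interval but has a larger element. Let $\sigma$ be the least such element, and choose $r\in{\mathcal R}$ with $\sigma/(4\kappa)\leq r<\sigma/(2\kappa)$. Then $d\leq r/\kappa$ and $\Sigma$ misses $[d/\kappa,\kappa r]$. So (P3) and \eqref{eq:component} give $\|z_r\|\geq d/(C\kappa^4)$.

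(3) All elements of $\Sigma$ are less than $d/\kappa$. The traceless part $A^0$ of $A$ satisfies $2n\|A^0\|^2=\sum_j\sigma_j(A)^2$, and similarly for $B$. So $\|A^0\|+\|B^0\|\leq d/2$. Since $\|A-B\|\geq d$, we get $\|\tr A-\tr B\|\geq\sqrt n\,d/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:hilbert}]
Define $\Phi(A)$ by \eqref{eq:glue} with ${\mathcal R}=2^\Z$ and $u_r=\psi_{r^{-2}}(A)$. This map is invariant and has the inner products \eqref{eq:kernel}. Propositions~\ref{prop:probe} and~\ref{prop:glue} give \eqref{eq:bilip}. We have $w_r(A)\leq\min\{n^2,r^{-2}\tr L_{A,A}\}$, so the series \eqref{eq:kernel} converges geometrically in both directions. Polynomially many terms suffice, and each is computed from the eigenvalues of three hermitian $n^2\times n^2$ matrices.
\end{proof}

\section{Dimension reduction}

Sampling the Brownian path behind $\psi_t$ directly would take time proportional to $t$, which is exponential in the precision. Instead we repeatedly replace the tuple by a bounded tuple in which small commutators are twice as large. This combines repeated squaring with sparsification, as in \cite{PS}, and recursive sketching of tensor powers, as in \cite{Ahle}.

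In this section $L_F=L_{F,F}$, and inequalities between operators refer to the positive semi-definite order. For a tuple $K$, let $K^{(j)}$ be the tuple of all words of length $j$ in its entries.

\subsection{Sketching words}
For two tuples in $M_{2n}$ write $K\approx_\varepsilon K'$ if
$$
e^{-\varepsilon}\sum_a\|\Lambda K_a\|^2\leq\sum_a\|\Lambda K'_a\|^2\leq e^\varepsilon\sum_a\|\Lambda K_a\|^2
$$
for every linear map $\Lambda$ from $M_{2n}$ to a Hilbert space. It suffices to check this for linear functionals. The relation is preserved if both sides are multiplied by a third tuple, where the product of two tuples consists of all pairwise products.

A {\em sketch} is a matrix $S$ with $N$ rows and independent uniform entries $\pm N^{-1/2}$. Let $0<\varepsilon<1$ and $N\geq C\varepsilon^{-2}(s+\log(1/\eta))$. Then with probability at least $1-\eta$, the sketch preserves all squared norms on a given $s$-dimensional real subspace within a factor $e^{\pm\varepsilon}$ (see \cite[Theorem 4.6.1]{V}). Apply this to the span of the real and imaginary parts of the vectors $(\lambda(K_a))_a$, where $\lambda$ runs over the linear functionals. This span has dimension at most $8n^2$. So for $N\geq C\varepsilon^{-2}(n^2+\log(1/\eta))$, the tuple $SK=(\sum_bS_{ab}K_b)_a$ satisfies $SK\approx_\varepsilon K$ with probability at least $1-\eta$. In that case we say that the sketch {\em succeeds}.

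Define $K^{[0]}=(I)$ and $K^{[j+1]}=S_{j+1}(K^{[j]}K)$ with independent sketches $S_j$. If they all succeed, then
\begin{equation}\label{eq:words}
K^{[j]}\approx_{j\varepsilon}K^{(j)}.
\end{equation}

\subsection{Doubling the scale}
Call a hermitian tuple $F$ {\em bounded} if $H=\sum_aF_a^2\leq2I$. For such $F$ and $0<\theta\leq\frac14$, put
$$
c_\theta(F)=\big(\sqrt{I-\theta^2H},\ \theta F_1,\ \theta F_2,\ \dots\big).
$$
The squares of these hermitian matrices add up to $I$. We have $L_F\leq8$. From $[H,X]=\sum_a(F_a[F_a,X]+[F_a,X]F_a)$ we get $\|[H,X]\|^2\leq8\langle X,L_FX\rangle$. In an eigenbasis of $H$ we see that $\|[\sqrt{I-\theta^2H},X]\|\leq\theta^2\|[H,X]\|$. Therefore
\begin{equation}\label{eq:complete}
\theta^2L_F\leq L_{c_\theta(F)}\leq\theta^2(1+8\theta^2)L_F.
\end{equation}

Let $P,Q$ be hermitian tuples with $\sum P_a^2=\sum Q_a^2=I$, and put $T_{P,Q}X=\sum_aP_aXQ_a$. Expanding the squares gives
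\begin{equation}\label{eq:T}
L_{P,Q}=2(I-T_{P,Q}),\qquad\sum_{|w|=j}\|w(P)X-Xw(Q)\|^2=2\langle X,(I-T_{P,Q}^j)X\rangle.
\end{equation}
The self-adjoint operator $T_{P,Q}$ has its spectrum in $[-1,1]$, by the Cauchy--Schwarz inequality.

\begin{lemma}\label{lem:zoom}
Let $F$ be bounded, $p\geq64$, $\theta=2/\sqrt p$ and $p\varepsilon\leq\frac12$. Let $K=c_\theta(F)^{[p]}$, and let $F^+$ be the hermitian tuple $(\real K_a,\imag K_a)_a$. If the sketches succeed, then $F^+$ is bounded, and with $\alpha=p\varepsilon+32/p$ we have
$$
e^{-\alpha}\,4L_F(I+2L_F)^{-1}\leq L_{F^+}\leq e^\alpha\,4L_F.
$$
\end{lemma}
\begin{proof}
By \eqref{eq:words}, $\sum_a(F_a^+)^2=\frac12\sum_a(K_a^\star K_a+K_aK_a^\star)\leq e^{p\varepsilon}I\leq 2I$. Next,
$$
\langle X,L_{F^+}X\rangle=\tfrac12\sum_a\big(\|[K_a,X]\|^2+\|[K_a,X^\star]\|^2\big).
$$
Put $Y=\frac12L_{c_\theta(F)}$. The set of words of length $p$ in $c_\theta(F)$ is closed under adjoints. So \eqref{eq:words} and \eqref{eq:T} show that $L_{F^+}$ agrees with $2(I-(I-Y)^p)$ within a factor $e^{\pm p\varepsilon}$. By \eqref{eq:complete} we have $0\leq Y\leq I$ and $2L_F\leq pY\leq2(1+32/p)L_F$. For $0\leq y\leq1$ we have
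$$
\frac{py}{1+py}\leq1-(1-y)^p\leq py.
$$
The lemma follows because $y\mapsto y/(1+y)$ is operator monotone.
\end{proof}

\subsection{The finite dimensional map}
We choose the parameters in the following order:
\begin{gather*}
\rho=\frac1{12\kappa_0},\qquad J=\lceil10\rho^{-2}\rceil,\qquad\kappa=2nJ,\qquad\ell=2b+2+\lceil\log_2\kappa\rceil,\\
p=128\ell,\qquad\varepsilon=\min\Big\{\frac1{4p\ell},\frac1{2J}\Big\},\qquad N=\Big\lceil C\varepsilon^{-2}\Big(n^2+\log\frac{\ell(p+J)}\eta\Big)\Big\rceil.
\end{gather*}
Note that $\kappa\leq n^C$ depends only on $n$. For $0\leq k\leq\ell$ put $r_k=2^{b+1-k}$, and define
$$
F_0=A/r_0,\qquad F_{k+1}=F_k^+,\qquad P_k(A)=c_{1/4}(F_k),\qquad u_k(A)=\big(\tr (P_k(A)^{[j]})_a\big)_{1\leq j\leq J,\ 1\leq a\leq N}.
$$
Whenever some $F_k$ is not bounded, we first divide it by the least scalar that makes it bounded. All sketches are independent, and they are drawn once and used for every input. Every operation commutes with conjugation, so $u_k$ is invariant.

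Fix $A,B$ of norm at most $2^b$, and run the construction on $A\oplus B$. With probability at least $1-\eta/2$ all sketches succeed. Then no rescaling takes place, by Lemma~\ref{lem:zoom}, and every tuple is the direct sum of the corresponding tuples for $A$ and for $B$.

\begin{proposition}\label{prop:finite}
If all sketches succeed, then $u_k(A),u_k(B)$ form a $\kappa$-probe at scale $r_k$ for every $k\leq\ell$.
\end{proposition}
\begin{proof}
Put $H_k=r_k^{-2}L_{A\oplus B}$, so that $H_{k+1}=4H_k$. For the tuples built from $A\oplus B$ we claim that
$$
e^{-k\alpha}H_k(I+H_k)^{-1}\leq L_{F_k}\leq e^{k\alpha}H_k.
$$
This is clear for $k=0$, and it follows by induction from Lemma~\ref{lem:zoom}. Indeed, $\phi(y)=4y/(1+2y)$ is operator monotone, $\phi(cy)\geq c\phi(y)$ for $0\leq c\leq1$, and $\phi(y/(1+y))\geq4y/(1+4y)$.

Now fix $k$ and write $r=r_k$, $P=P_k(A)$, $Q=P_k(B)$. Since $\ell\alpha\leq\frac12$, the claim and \eqref{eq:complete} give
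\begin{equation}\label{eq:compare}
\tfrac1{32}H(I+H)^{-1}\leq L_{P,Q}\leq\tfrac14H,\qquad\mbox{where }H=r^{-2}L_{A,B}.
\end{equation}
Here we restricted to an off-diagonal block of $M_{2n}$. The diagonal blocks give the same inequalities for the pairs $(A,A)$ and $(B,B)$.

Let $d'=d(P,Q)$ be attained at $U\in\U(n)$. We show that
\begin{equation}\label{eq:dprime}
\tfrac1{12}\min\{1,d/r\}\leq d'\leq d/r.
\end{equation}
The upper bound is immediate from \eqref{eq:compare}. For the lower bound put $X=(I+H)^{-1}U$. Both $\|U-X\|^2$ and $r^{-2}\|\delta_{A,B}X\|^2$ are at most $\langle U,H(I+H)^{-1}U\rangle\leq32d'^2$. If $d'\leq\frac1{12}$, then $\|U-X\|\leq\frac12$, and Lemma~\ref{lem:calculus} gives $d\leq12rd'$.

Next put
$$
E_j=\sum_{|w|=j}|\tr w(P)-\tr w(Q)|^2=\tr T_{P,P}^j+\tr T_{Q,Q}^j-2\tr T_{P,Q}^j.
$$
We have $|\tr w(P)-\tr w(Q)|^2\leq n\|w(P)U-Uw(Q)\|^2$, and $1-y^j\leq j(1-y)$ on $[-1,1]$. So \eqref{eq:T} gives $E_j\leq njd'^2$. Write $u=u_k(A)$ and $u'=u_k(B)$. By \eqref{eq:words}, $\|u-u'\|^2$ is within a factor $2$ of $\sum_{j\leq J}E_j$, and $\|u\|^2\leq2\sum_{j=1}^J\tr T_{P,P}^j\leq2Jn^2$. The same bound holds for $u'$. This proves (P1).

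Let $t=\rho^{-2}$, and let $\pi_j=e^{-2t}(2t)^j/j!$ be the Poisson weights. By \eqref{eq:T} we have $D_t(P,Q)^2=\sum_j\pi_jE_j$. Moreover
$$
n\sum_{j>J}j\pi_j=2nt\sum_{j\geq J}\pi_j\leq2nt\,e^{2t}2^{-J}\leq e^{-t}.
$$
Hence
\begin{equation}\label{eq:tail}
2\|u-u'\|^2\geq D_t(P,Q)^2-e^{-t}d'^2.
\end{equation}
We now apply Proposition~\ref{prop:probe} to $(P,Q)$ at scale $\rho$.

Suppose that $d\geq\kappa r$. Then $d'\geq\frac1{12}=\kappa_0\rho$, so $D_t(P,Q)\geq1/\kappa_0$. Since $d'\leq2\sqrt n$, inequality \eqref{eq:tail} gives $\|u-u'\|\geq1/(2\kappa_0)$. This proves (P2).

Suppose that the hypotheses of (P3) hold and $d>0$. Since $\kappa\geq12\kappa_0^2$, we get $d/(12r)\leq d'\leq\rho/\kappa_0$ from \eqref{eq:dprime}. By \eqref{eq:compare} and the minimax principle, each singular value of $\delta_{P,P}$ or $\delta_{Q,Q}$ is either less than $d/(2\kappa r)<d'/\kappa_0$ or at least $\frac18>\kappa_0\rho$. So $D_t(P,Q)\geq d'/(\kappa_0\rho)=12d'$. Now \eqref{eq:tail} gives $\|u-u'\|\geq6d'\geq d/(2r)$, which proves (P3).
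\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:sketch}]
Form the vector \eqref{eq:glue} with ${\mathcal R}=\{r_0,\dots,r_\ell\}$ and the probes $u_k(A)$, and regard it as a real vector. Define $\Phi'(A)$ by applying one more independent sketch, with $M=O(\log(1/\eta))$ rows. This last sketch preserves the norm of a given vector within a factor $2$ with probability at least $1-\eta/2$. Since $r_0=2^{b+1}$ and $r_\ell\leq2^{-b}/(2\kappa)$, part (1) follows from Propositions~\ref{prop:glue} and~\ref{prop:finite}.

The number of sketches and their sizes are polynomial. Evaluating $\Phi'$ takes polynomially many operations on matrices of polynomial size. These are sums, products, rescalings, inverses of matrices that are $\geq I$, and square roots of matrices that are $\geq\frac78I$. Because of the rescalings, the logarithms of the norms of all intermediate results are polynomially bounded above, for every choice of signs. The same is then true for the Lipschitz constants of the operations, and of their composition. So polynomially many bits of working precision suffice. This proves (2).

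There are at most $2^{Cmn^2b}$ pairs of integral tuples of norm at most $2^b$. By Lemma~\ref{lem:integer}, those in distinct orbits are at distance at least $2^{-Cn^2b}$. The last statement follows by a union bound, if we use the precision $Cn^2b$ in place of $b$ and take $\eta=2^{-Cmn^2b}$.
\end{proof}

\section{Quivers and examples}

\subsection{Representations of quivers}
Write $\C^n=\bigoplus_v\C^{n_v}$, with orthogonal projections $\Pi_v$ onto the summands. We regard the maps $R_a$ of a representation $R$ as $n\times n$ block matrices, and $G=\prod_v\U(n_v)$ as the group of block diagonal unitary matrices. Let $d_G$ be its orbit distance. Define the hermitian tuple
$$
\widehat R=\big((\|R\|\,\Pi_v)_v,\ (\real R_a,\imag R_a)_a\big).
$$

\begin{lemma}\label{lem:quiver}
We have $\frac1{21}d_G(R,R')\leq d(\widehat R,\widehat R')\leq\sqrt{n+1}\,d_G(R,R')$. If $R$ and $R'$ are real, then their distance for $\prod_v\OO(n_v)$ lies between $d_G(R,R')$ and $n\,d_G(R,R')$.
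\end{lemma}
\begin{proof}
Put $\lambda=\|R\|$ and $\lambda'=\|R'\|$. The upper bound for $d(\widehat R,\widehat R')$ follows from $|\lambda-\lambda'|\leq d_G(R,R')$.

Let $e=d(\widehat R,\widehat R')$ be attained at $U$. Comparing the norms of the vertex parts gives $\sqrt n\,|\lambda-\lambda'|\leq e$. If $e\geq\lambda/10$, then $d_G(R,R')\leq\lambda+\lambda'\leq21e$. Otherwise, the vertex parts give $\lambda^2\sum_v\|[\Pi_v,U]\|^2\leq4e^2$. So the block diagonal part $X$ of $U$ has $\|U-X\|\leq\sqrt2\,e/\lambda$. A polar factor $U'\in G$ of $X$ is a nearest unitary matrix to $X$, and hence $\|U-U'\|\leq3e/\lambda$. Using $U'$ in place of $U$ on the arrow parts, we get $d_G(R,R')\leq e+3(\lambda+\lambda')e/\lambda\leq8e$.

Now let $R,R'$ be real, and let $U\in G$ attain $d_G(R,R')$. The complex conjugate $\overline U$ attains it as well. For $|z|=1$, the real block diagonal matrix $X=\frac12(zU+\overline z\overline U)$ therefore satisfies $\|(R_aX-XR_a')_a\|\leq d_G(R,R')$. Choose $z$ so that the $n$ eigenvalues of $z^2\overline U^{-1}U$ have angular distance at least $\pi/n$ from $-1$. Then all singular values of $X$ are at least $\sin(\pi/2n)\geq1/n$. The polar factor of $X$ lies in $\prod_v\OO(n_v)$. Apply Lemma~\ref{lem:calculus} to the tuples $(\real R_a,\imag R_a)_a$ and $(\real R'_a,\imag R'_a)_a$.
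\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:quiver}]
Apply Theorems~\ref{theo:formula}, \ref{theo:hilbert} and~\ref{theo:sketch} to $\widehat R$, and use Lemma~\ref{lem:quiver}. The number $\|R\|$ need not be rational, but it can be computed to any precision. The required lower bound on nonzero distances between integral representations follows from Lemma~\ref{lem:integer}, applied to the integral tuples $(\Pi_v,2\real R_a,2\imag R_a)$. These tuples separate the $G$-orbits, and their distance is at most $2d_G$.
\end{proof}

\subsection{Two examples}
A tuple of diagonal matrices is a cloud of $n$ points in $\R^m$. For two clouds $(a_j)$ and $(b_j)$, the distance $d$ is the optimal matching distance, by Birkhoff's theorem. The singular values of $\delta_{A,B}$ are the numbers $\|a_j-b_l\|$. So
$$
{\mathcal E}(A,B)=2\sum_{j,l}\|a_j-b_l\|-\sum_{j,l}\|a_j-a_l\|-\sum_{j,l}\|b_j-b_l\|
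$$
is $n^2$ times the energy distance used in statistics \cite{SR}. Theorem~\ref{theo:formula} says that its noncommutative analogue still measures the distance between orbits.

For a noncommuting example, take $\varepsilon\geq0$ and
$$
A_\varepsilon=\left(\begin{bmatrix}1&0\\0&-1\end{bmatrix},\begin{bmatrix}0&\varepsilon\\ \varepsilon&0\end{bmatrix}\right).
$$
Then $d(A_\varepsilon,A_0)=\sqrt2\,\varepsilon$. Since $A_\varepsilon$ and $A_{-\varepsilon}$ are conjugate, every polynomial invariant changes only by $O(\varepsilon^2)$. The same is true for the eigenvalues of a generic linear combination of the two matrices. On the other hand, the singular values of $\delta_{A_\varepsilon,A_\varepsilon}$ are $0$, $2\varepsilon$, $2$ and $2\sqrt{1+\varepsilon^2}$. Those of $\delta_{A_\varepsilon,A_0}$ are $\varepsilon$ and $\sqrt{4+\varepsilon^2}$, each twice. Hence ${\mathcal E}(A_\varepsilon,A_0)=2\varepsilon+O(\varepsilon^2)$. The feature map $\Phi$ detects the difference through the weight at the scale $r\approx\varepsilon$, which vanishes to order $\varepsilon^2$ for $A_0$ and is of order $1$ for $A_\varepsilon$.

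\end{document}
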